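\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\quad$\triangleright$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the Darboux lemma\\[2mm]
for $n$-Poisson and $n$-Jacobi manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An $n$-Jacobi bracket, $n>2$, is treated as a single exterior form on 1-jets
of functions. Evaluating the Jacobi identity at a point, on functions
vanishing there, shows this form to be decomposable.

The local normal forms of Marmo, Vilasi and Vinogradov then follow from the
Frobenius theorem and the Poincar\'e lemma. Poisson and Jacobi structures are
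covered by the same argument.
\end{abstract}

{\footnotesize\it Keywords: $n$-Lie algebra, Nambu-Poisson bracket,
Nambu-Jacobi bracket, decomposable form, Darboux lemma.}

\tableofcontents

\section{Introduction}

An $n$-Lie algebra, in the sense of Filippov \cite{Fi85}, is a vector space
with a skew-symmetric $n$-linear bracket subject to the {\it $n$-ary Jacobi
identity}
\begin{equation}\label{JI}
\{f_1,\dots,f_{n-1},\{g_1,\dots,g_n\}\}=
\sum_{i=1}^n\{g_1,\dots,\{f_1,\dots,f_{n-1},g_i\},\dots,g_n\}.
\end{equation}
Such a bracket on $C^\infty(M)$ is called {\it $n$-Jacobi} if it is a first
order differential operator in each argument. It is called {\it $n$-Poisson}
if it is a derivation in each argument, a notion due to Takhtajan \cite{Ta94}.
The model is Nambu's bracket \cite{Na73}
\begin{equation}\label{DET}
\{f_1,\dots,f_n\}=\det\left\|\frac{\partial f_i}{\partial y_j}\right\|_{i,j=1}^n .
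\end{equation}

For $n>2$ there are locally few other examples. The main result of Marmo,
Vilasi and Vinogradov \cite{MVV} (theorems 1 and 2 of the arXiv version) is
the following {\it $n$-Darboux lemma}, whose notation is recalled in sect.~2.
{\it Where an $n$-Poisson structure does not vanish, it has rank $n$ and the
local form (\ref{DET}). Near a regular point, an $n$-Jacobi structure is
either $\nabla+s(\nabla_h)$, with $\nabla$ a non-trivial $n$-Poisson
structure, or $s(\Box)$, with $\Box$ an $(n-1)$-Poisson structure of rank
$n-1$.} Our purpose is to give a simpler proof of the whole statement.

The Poisson part was also obtained by Gautheron \cite{Ga96}, Alekseevsky and
Guha \cite{AG96} and Nakanishi \cite{Nak98}. Its algebraic core goes back to
Weitzenb\"ock; see the historical comments in \cite{Be11,Va99}, and
\cite{MV00} for another short algebraic proof. For the Jacobi part, the
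shortest proof known to us is that of Grabowski and Marmo \cite{GM99}, a
by-product of their recursive characterization of these brackets. It quotes
the algebraic decomposability criterion of \cite{Ga96,MVV}, settles $n=3$ by
computing Schouten brackets, and settles $n>3$ by induction and a lemma on
families of decomposable multi-vectors. Further accounts of $n$-Jacobi
structures, which we have not compared with ours in detail, are
\cite{Ha04,ILMP98,MM05}.

Both \cite{MVV} and \cite{GM99} split the bracket into an $n$-vector $\nabla$
and an $(n-1)$-vector $\Box$. They show in turn that each is Poisson, that
each is decomposable, that $\Box$ divides $\nabla$, and that the Hamiltonian
fields of $\Box$ preserve $\nabla$. We replace this chain by one fact: the
bracket itself is a decomposable form on 1-jets. No Schouten bracket,
induction on $n$, lemma on three planes or special argument for $n=3$ is
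needed, and the Poisson theorem is a particular case instead of a
prerequisite. Apart from linear algebra and calculus, we use only the
Frobenius theorem and the Poincar\'e lemma.

Several ingredients are borrowed. Multi-differential operators are commonly
viewed as forms on jets (see, e.g., \cite{LOTV}). For Poisson brackets,
identity (\ref{Q}) below is Takhtajan's quadratic identity, and it is obtained
as usual by inserting a product into (\ref{JI}). The two substitutions we make
in it are pointwise versions of those in Nakanishi's proof, as presented in
\cite[theorem 2.2]{Va99}, and the adapted splitting they rely on also appears
in \cite{Be11}. Our point is that these substitutions need no special
coordinates and involve only a hyperplane of jets, so that they work for
Jacobi brackets as well. The final changes of coordinates are standard
\cite{MVV,Va99}.

The paper is arranged as follows. Sect.~2 fixes the notation. Decomposability
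is proved in sect.~3, by a weight count when $\nabla\equiv0$. The normal forms
are deduced in sect.~4, which ends with a description of the points left out
by the $n$-Darboux lemma.

\section{$n$-Jacobi manifolds}

We follow the notation of \cite{MVV}, but use none of its results.

\begin{Def}\rm
An {\it $n$-Jacobi structure} on a smooth manifold $M$ is a skew-symmetric
$n$-differential operator $\Delta(f_1,\dots,f_n)=\{f_1,\dots,f_n\}$ which
satisfies (\ref{JI}) and is of first order in each argument:
\begin{equation}\label{FO}
\{ab,\dots\}=a\{b,\dots\}+b\{a,\dots\}-ab\{1,\dots\}.
\end{equation}
It is {\it $n$-Poisson} if $\{1,\dots\}=0$.
\end{Def}

Such a structure restricts to open subsets of $M$. Subscripts on a
multi-linear map denote insertion into its first arguments, so that
$\Delta_f=\Delta(f,\cdot,\dots,\cdot)$. Identity (\ref{JI}) says that the
{\it Hamiltonian operators} $\Delta_{f_1,\dots,f_{n-1}}$ are derivations of
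the bracket. Equivalently, for any Hamiltonian operator $H$,
\begin{equation}\label{COM}
[H,\Delta_{g_1,\dots,g_{n-1}}]=\sum_i\Delta_{g_1,\dots,Hg_i,\dots,g_{n-1}} .
\end{equation}

Wedge products are normalized by
$(D_1\wedge\dots\wedge D_k)(f_1,\dots,f_k)=\det\|D_if_j\|$. Let $I$ be the
identity operator and put $s(\Gamma)=I\wedge\Gamma$, that is,
$$
s(\Gamma)(f_1,\dots,f_n)=\sum_i(-1)^{i-1}f_i\,\Gamma(f_1,\dots,\widehat{f_i},\dots,f_n).
$$
The operators $\Box=\Delta(1,\cdot,\dots,\cdot)$ and $\nabla=\Delta-s(\Box)$
vanish when an argument is constant. They are therefore multi-vector fields,
and
$$
\Delta=\nabla+s(\Box).
$$
Putting $f_1=g_1=1$ in (\ref{JI}) shows that $\Box$ is $(n-1)$-Poisson.

The value of a bracket at $x\in M$ depends only on the 1-jets of its
arguments. Hence $\Delta$ defines an exterior $n$-form $\Delta|_x$ on
$J_x={\bf R}\oplus T_x^*M$. The jets of functions vanishing at $x$ form the
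hyperplane $T_x^*M$, on which $\Delta|_x$ restricts to $\nabla|_x$. When
working at $x$, we use one letter for a function and its jet.

\begin{Exa}\label{E1}\rm
\cite{Fi85} In a chart $y_1,\dots,y_n,z_1,\dots,z_{m-n}$ the bracket
(\ref{DET}) is $n$-Poisson. Indeed, $X=\{f_1,\dots,f_{n-1},\cdot\}$ is tangent
to the slices $z={\rm const}$. On each slice its contraction with
$\Omega=dy_1\wedge\dots\wedge dy_n$ is the closed form
$\pm\,df_1\wedge\dots\wedge df_{n-1}$, so $L_X\Omega=0$. Applying $L_X$ to
$dg_1\wedge\dots\wedge dg_n=\{g_1,\dots,g_n\}\Omega$ gives (\ref{JI}).
\end{Exa}

\section{Decomposability of $n$-Jacobi structures}

An exterior form is {\it decomposable} if it is a product of linear forms.
For a non-zero $k$-vector this means that its rank is $k$. Let $\omega$ be a
$k$-form on a finite-dimensional space $E$, and let $\omega(u_1,\dots,u_k)=1$.
Put
\begin{equation}\label{XI}
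\xi_i(g)=\omega(u_1,\dots,u_{i-1},g,u_{i+1},\dots,u_k),\qquad
K=\bigcap_i\ker\xi_i .
\end{equation}
Then $\xi_i(u_j)=\delta_{ij}$, and $\pi(g)=g-\sum_i\xi_i(g)u_i$ is the
projection of $E$ onto $K$ along the span of the $u_i$.

\begin{Lem}\label{L1}
(i) If $\xi_j\wedge\theta=0$ for $r$ of the forms $\xi_j$, then the form
$\theta$ is divisible by their product. In particular, $\theta=0$ if
$\deg\theta<r$.

(ii) If $\omega$ is decomposable, then $\omega=\xi_1\wedge\dots\wedge\xi_k$.
\end{Lem}

\pf For (i), expand $\theta$ in a basis of $E^*$ containing the $\xi_j$. For
(ii), the $\xi_i$ are linear combinations of the factors of $\omega$, so their
product is a multiple of $\omega$. Both forms equal 1 on $u_1,\dots,u_k$.\eop

\begin{Prop}\label{P1}
Let $\Delta$ be $n$-Jacobi, $n>2$. If $\nabla|_x\neq0$, then $\Delta|_x$ is
decomposable.
\end{Prop}

\pf Put $\omega=\Delta|_x$. Let $a,b$ be functions vanishing at $x$ and let
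$c$ be a list of $n-2$ functions. By (\ref{FO}), the function $\{ab,c,g\}$
vanishes at $x$ and has there the jet $\omega_{a,c}(g)\,b+\omega_{b,c}(g)\,a$.
So for $(f_1,\dots,f_{n-1})=(ab,c)$ the left side of (\ref{JI}) vanishes at
$x$, and the right side gives
\begin{equation}\label{Q}
\omega_{a,c}\wedge\omega_b+\omega_{b,c}\wedge\omega_a=0,\qquad a,b\in T_x^*M .
\end{equation}

Since $\nabla|_x\ne0$, there are $u_1,\dots,u_n\in T_x^*M$ with
$\omega(u_1,\dots,u_n)=1$. Define $\xi_i$ and $K$ by (\ref{XI}) and put
$R=\omega-\xi_1\wedge\dots\wedge\xi_n$. For $i\neq j$, take $a=u_i$ and let
$c$ list the $u_l$ with $l\ne i,j$. Then $\omega_{a,c}=\pm\xi_j$. We make two
choices of $b$ in (\ref{Q}).

First, $b=u_i$ gives $\xi_j\wedge\omega_{u_i}=0$ for all $j\neq i$. By lemma
\ref{L1}, $\omega_{u_i}$ is a scalar multiple of $\bigwedge_{j\ne i}\xi_j$.
Evaluation on the $u_j$, $j\neq i$, shows the scalar to be $(-1)^{i-1}$.
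Hence $R_{u_i}=0$.

Second, let $b\in K\cap T_x^*M$. As $n>2$, the list $c$ contains some $u_l$.
By the first step $\omega_{u_l,b}=0$, so $\omega_{b,c}=0$. Now (\ref{Q}) reads
$\xi_j\wedge\omega_b=0$, and this holds for all $n$ values of $j$. Since
$\omega_b$ has degree $n-1$, it is zero. Hence $R_b=0$.

The $u_i$ and $K\cap T_x^*M$ together span the hyperplane $T_x^*M$ of $J_x$.
A form of degree at least 2 which is annihilated by insertion of every vector
of a hyperplane is zero. Thus $R=0$.\eop

\begin{Th}\label{T1}
For $n>2$, an $n$-Poisson $n$-vector has rank $n$ at every point where it does
not vanish.
\end{Th}

\pf This is proposition \ref{P1} with $\Delta=\nabla$.\eop

We turn to the opposite case, $\nabla\equiv0$.

\begin{Prop}\label{P2}
If $\Delta=s(\Box)$ is $n$-Jacobi, then $\Box$ is decomposable at every point.
\end{Prop}

\pf Put $k=n-1$ and suppose that the $k$-form $\omega=\Box|_x$ on $T_x^*M$ is
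non-zero. Choose functions $u_1,\dots,u_k$ vanishing at $x$ with
$\omega(u_1,\dots,u_k)=1$, and let $\xi_i,K,\pi$ be as above. The operator
$$
Dg=\{g,u_1,\dots,u_k\}=g\,\Box(u_1,\dots,u_k)
-\sum_iu_i\,\Box(u_1,\dots,u_{i-1},g,u_{i+1},\dots,u_k)
$$
is Hamiltonian up to sign. It satisfies $(Dg)(x)=g(x)$, and if $g(x)=0$, the
jet of $Dg$ at $x$ is $\pi(g)$.

Let $g_1,\dots,g_k$ vanish at $x$, and evaluate at $x$ the identity
$$
D\{1,g_1,\dots,g_k\}=\{D1,g_1,\dots,g_k\}+\sum_j\{1,g_1,\dots,Dg_j,\dots,g_k\}.
$$
The left side and the first term on the right both equal
$\omega(g_1,\dots,g_k)$. Therefore
$$
\sum_j\omega(g_1,\dots,\pi(g_j),\dots,g_k)=0 .
$$
If $r$ of the $g_j$ lie in $K$ and the others are among the $u_i$, this says
that $r\,\omega(g_1,\dots,g_k)=0$. So $\omega$ vanishes whenever an argument
lies in $K$, whence $\omega=\xi_1\wedge\dots\wedge\xi_k$.\eop

\section{The $n$-Darboux lemma}

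Below, $\partial_i=\partial/\partial y_i$ in a chart with coordinates $y_i$
and $z_\alpha$.

\begin{Prop}\label{P3}
Let $\Delta=\nabla+s(\Box)$ be a $k$-Jacobi structure, $k\ge2$, decomposable
at all points near $x$, and let $\nabla|_x\neq0$. Then near $x$ there are a
chart and a function $h$ such that
$$
\nabla=\partial_1\wedge\dots\wedge\partial_k,\qquad\Box=\nabla_h .
$$
If also $\Box|_x\ne0$, one can arrange that
$\Box=\partial_1\wedge\dots\wedge\partial_{k-1}$.
\end{Prop}

\pf Choose functions $u_1,\dots,u_k$ vanishing at $x$ such that
$w=\{u_1,\dots,u_k\}$ is non-zero at $x$. Near $x$, lemma \ref{L1}(ii) gives
\begin{equation}\label{PROD}
\Delta=w\,D_1\wedge\dots\wedge D_k,\qquad
D_ig=w^{-1}\{u_1,\dots,u_{i-1},g,u_{i+1},\dots,u_k\}.
\end{equation}
So the $C^\infty$-module ${\cal H}$ spanned by the $D_i$ is the module spanned
by all Hamiltonian operators. It is closed under commutators, by (\ref{COM})
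and because the commutator of a first order operator with a function is a
function.

Write $D_i=X_i+D_i(1)I$, where $X_i$ is a vector field. Since
$X_i(u_j)=\delta_{ij}$ at $x$, the $X_i$ are independent near $x$. They span
an involutive distribution, as $[X_i,X_j]$ is the vector field part of
$[D_i,D_j]$. By the Frobenius theorem, in a suitable chart ${\cal H}$ has a
basis $\partial_i+a_iI$, $i=1,\dots,k$. The commutator
$$
[\partial_i+a_iI,\partial_j+a_jI]=(\partial_ia_j-\partial_ja_i)I
$$
belongs to ${\cal H}$ and has no vector field part, so it vanishes. The
Poincar\'e lemma, with the $z_\alpha$ as parameters, gives $a_i=\partial_ih$.
Thus, for a non-vanishing function $\lambda$ and
$P=\partial_1\wedge\dots\wedge\partial_k$,
$$
\Delta=\lambda\,(\partial_1+a_1I)\wedge\dots\wedge(\partial_k+a_kI)
=\lambda P+I\wedge\lambda P_h .
$$
This means that $\nabla=\lambda P$ and $\Box=\nabla_h$.

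A change of the $y_i$ which keeps the $z_\alpha$ preserves these formulae,
with the new factor $\lambda=\nabla(y_1,\dots,y_k)$. If $\Box|_x\neq0$, then
$\partial_ih(x)\ne0$ for some $i$, say $i=k$, and we take $(-1)^{k-1}h$ as the
new $y_k$. In either case, we then replace $y_1$ by $\int\lambda^{-1}dy_1$,
which makes $\lambda=1$. When $h=(-1)^{k-1}y_k$, we obtain
$\nabla_h=\partial_1\wedge\dots\wedge\partial_{k-1}$.\eop

\begin{Th}\label{T2}
Let $\Delta=\nabla+s(\Box)$ be an $n$-Jacobi structure, $n>2$, and let
$x\in M$.

(a) If $\nabla|_x\neq0$, then $\Delta=\nabla+s(\nabla_h)$ near $x$, where $h$
is a function and $\nabla$ is an $n$-Poisson structure, equal to
$\partial_1\wedge\dots\wedge\partial_n$ in a suitable chart. If also
$\Box|_x\neq0$, the chart can be chosen so that
$\Box=\partial_1\wedge\dots\wedge\partial_{n-1}$.

(b) If $\nabla\equiv0$ near $x$, then $\Delta=s(\Box)$ there, and $\Box$ is an
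$(n-1)$-Poisson structure, of rank $n-1$ wherever it does not vanish (also
for $n=3$). If $\Box|_x\ne0$, then
$\Box=\partial_1\wedge\dots\wedge\partial_{n-1}$ in a suitable chart.
\end{Th}

\pf In case (a), proposition \ref{P1} applies at all points near $x$, so
proposition \ref{P3} applies with $k=n$. The resulting $\nabla$ is Poisson by
example \ref{E1}. In case (b), $\Box$ is Poisson by sect.~2 and decomposable
by proposition \ref{P2}. Proposition \ref{P3}, applied to $\Box$ with $k=n-1$,
gives the chart.\eop

Writing out (a) gives the determinant formulae.

\begin{Cor}\label{C1}
Let $n>2$. An $n$-Poisson bracket has the form (\ref{DET}) near any point
where it does not vanish. Near any point where neither $\nabla$ nor $\Box$
vanishes, an $n$-Jacobi bracket has the form
$$
\{f_1,\dots,f_n\}=\det A+\sum_{l=1}^n(-1)^{l-1}f_l\det A_l,\qquad
A=\left\|\frac{\partial f_i}{\partial y_j}\right\|_{i,j=1}^n,
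$$
where $A_l$ is $A$ with row $l$ and column $n$ deleted.\eop
\end{Cor}

\begin{Rem}\rm
In \cite{MVV} a point is called regular if neither $\nabla$ nor $\Box$
vanishes there, and the alternative $\Delta=s(\Box)$ is treated under the
assumption $\nabla\equiv0$. Theorem \ref{T2} covers both situations. Together
with theorem \ref{T1} and corollary \ref{C1}, it therefore contains the whole
$n$-Darboux lemma.
\end{Rem}

The rest of the section is a supplement. It concerns points at which $\nabla$
vanishes without vanishing in a neighborhood.

\begin{Cor}\label{C2}
An $n$-Jacobi structure, $n>2$, is decomposable at every point. Near any point
where $\Box\neq0$ there is a chart with coordinates $y_1,\dots,y_{n-1}$ and
$z_\alpha$ in which
\begin{equation}\label{Y}
\Delta=(I+Y)\wedge\partial_1\wedge\dots\wedge\partial_{n-1},\qquad
Y=\sum_\alpha Y^\alpha(z)\frac{\partial}{\partial z_\alpha}.
\end{equation}
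\end{Cor}

\pf By propositions \ref{P1} and \ref{P2}, $\Delta$ is decomposable on a dense
set, hence everywhere, since decomposability is a closed condition. Its
contraction $\Box$ is then decomposable too, and proposition \ref{P3} gives
$\Box=\partial_1\wedge\dots\wedge\partial_{n-1}$. Lemma \ref{L1}(ii), applied
to the jets of $1,y_1,\dots,y_{n-1}$, gives $\Delta=D\wedge\Box$ with $D1=1$.
Discarding the $\partial_i$-components of $D$, we get (\ref{Y}) with
$Y^\alpha=\{z_\alpha,y_1,\dots,y_{n-1}\}-z_\alpha$. Finally, $\partial_i$ is
Hamiltonian up to sign, so
$$
\partial_iY^\alpha=\{z_\alpha,y_1,\dots,y_{i-1},1,y_{i+1},\dots,y_{n-1}\}
=-\partial_iz_\alpha=0.\quad\triangleright
$$

\begin{Exa}\rm
On ${\bf R}^n$ take $Y=z\,\partial/\partial z$ in (\ref{Y}). For $z\neq0$ we
have $\Delta=\nabla+s(\nabla_h)$ with $h=\log|z|$, and so
$$
e^h\Delta(f_1,\dots,f_n)=e^{-(n-1)h}\nabla(e^hf_1,\dots,e^hf_n).
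$$
Thus $f\mapsto e^hf$ carries $\Delta$ to a bracket which is locally of the
form (\ref{DET}). Hence (\ref{JI}) holds for $z\ne0$, and everywhere by
continuity. On $z=0$ we have $\nabla=0$ and $\Box\neq0$, while
$\nabla\neq0$ off this hyperplane, so neither normal form of theorem \ref{T2}
holds near its points. The condition $\Box|_x\neq0$ alone is therefore not
enough for that theorem.
\end{Exa}

\end{document}
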